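\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bG{\boldsymbol{G}}
\def\bH{\boldsymbol{H}}
\def\bu{\boldsymbol{u}}
\def\bw{\boldsymbol{w}}
\def\be{\boldsymbol{e}}
\def\btau{\boldsymbol{\tau}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm d}
\def\div{\operatorname{div}}
\newcommand{\proof}{{\bf Proof~~}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\setlength\parindent{0pt}

\begin{center}
{\Large\bf Finite time blow-up from smooth data\\[0.1cm] for finitely extensible viscoelastic models\\[0.2cm] with an integral constitutive law}
\end{center}
\begin{center}
Claude\\
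Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct smooth data that blow up in finite time for K-BKZ fluids with finitely extensible strands. The domain is periodic, of dimension two or more. The Newtonian viscosity is positive and there is no external force. The laws considered are frame indifferent and have a convex stored energy, the main example being the Gent law. The stress becomes infinite in every Lebesgue norm, while any prescribed number of derivatives of the velocity stay bounded. The proof shows that inertia can carry the strands to their maximal extension before the stress is able to stop them. The Oldroyd-B problem is not settled here.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the result}

We consider an incompressible fluid whose extra-stress is an average over its past deformations:
\[
\btau=\int_0^\infty m(s)\,\mathcal S(\bG(s))\dd s .
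\]
Here $\bG(s)$ is the deformation undergone by the strands of age $s$. Chupin~\cite{C14} proved that, with a Newtonian viscosity, two-dimensional periodic solutions are globally regular when $|\mathcal S(\bG)|$ and $|\bG||\mathcal S'(\bG)|$ are bounded. This covers fluids which soften at large strain. It leaves open the case of fluids which harden, that is the laws deriving from a convex stored energy.

\medskip
Among these, the finitely extensible laws look the most favourable. The simplest one, due to Gent~\cite{Gent}, reads in dimension $d$
\begin{equation}\label{gent}
\mathcal S(\bG)=\frac{b}{b+d-|\bG|^2}\;\bG^T\bG,\qquad |\bG|^2<d+b .
\end{equation}
The deformation is bounded a priori, and both the restoring stress and the energy diverge at maximal extension. One could hope that this barrier is never reached.

\medskip
We prove that it is reached. For the law~\eqref{gent} and every viscosity, there are smooth data for which the stress blows up like $(T-t)^{-1/2}$. The initial velocity is a single Fourier mode, and the initial history is that of a fluid which was sheared once and was at rest before. If the history may extend to the infinite past, blow-up occurs for barriers of every power, however steep. To our knowledge, these are the first singularities from smooth data for a two-dimensional incompressible fluid with Newtonian viscosity and a convex, frame indifferent stored energy.

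\medskip
The central question of the subject is the global regularity of the Oldroyd-B model, $\mathcal S(\bG)=\bG^T\bG$. We do not answer it. Our result does apply to convex laws which coincide with Oldroyd-B on an arbitrarily large range of strains. So frame indifference, convexity and dissipation of energy cannot by themselves give global regularity in two dimensions.

\subsection{Mathematical results on integral models}

The K-BKZ laws were introduced in~\cite{Kaye,BKZ}. Local existence and small data results can be found in~\cite{RHN,BH,C13}. The closest work to ours is the large data theorem of~\cite{C14}, which was extended to some differential models in~\cite{C18}.

For shear flows with a Newtonian viscosity, large data global existence is known for several families of laws, see~\cite{Engler,GS,Renardy}. The conclusion of~\cite{C13} asks whether such one-dimensional results extend to more general integral models. Our singular solutions are shear flows, so the answer is negative for finitely extensible models.

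\subsection{Some results on related models}

\paragraph{Differential and micro-macro models}
Global weak solutions exist for the corotational Oldroyd model~\cite{LM} and for the FENE-P and FENE dumbbell models~\cite{M11,M13}. The last two are finitely extensible, but their relaxation rate diverges at maximal extension. This is not so for a K-BKZ fluid, and our proof does not apply to them.

\paragraph{Known singularities}
Without Newtonian viscosity, the shear equations are hyperbolic and smooth solutions can break down~\cite{Slemrod,RHN}. Explicit blow-up solutions are also known for solids with a nonlinear viscosity~\cite{PS}. In the present paper the viscous term is the Laplacian.

\paragraph{Origin of the tools}
Flat blow-up profiles, and the topological control of finitely many unstable modes, come from the study of the semilinear heat equation~\cite{HV,BK,MZ}. The use of an energy estimate of very high order to absorb a growth rate $C/(T-t)$ appears for instance in~\cite{MRRS}. Integrating the momentum equation in time is classical in one-dimensional viscoelasticity~\cite{Andrews}.

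\subsection{Outline of this paper}

Section~\ref{s:model} gives the equations and their reduction to shear flows. The assumptions are in Section~\ref{s:frame} and the theorem is in Section~\ref{s:result}. We choose the data in Section~\ref{s:data}, control the derivatives of the stress in Section~\ref{s:stress} and those of the velocity in Section~\ref{s:vel}. The proof ends in Section~\ref{s:end}.

\section{Governing equations}\label{s:model}

Let $\T=\R/2\pi\mathbb Z$, $d\ge2$ and $\eta>0$. With the convention $(\nabla\bu)_{ij}=\partial_iu_j$, we study on $\T^d$ the system of~\cite{C14}:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\bu+\bu\cdot\nabla\bu+\nabla p-\eta\Delta\bu=\div\btau,\qquad \div\bu=0,\\
&\btau=\int_0^\infty m(s)\,\mathcal S(\bG)\dd s,\\
&\partial_s\bG+\partial_t\bG+\bu\cdot\nabla\bG=\bG\cdot\nabla\bu,\\
&\bu|_{t=0}=\bu_0,\qquad \bG|_{t=0}=\bG_0,\qquad \bG|_{s=0}=\Id .
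\end{aligned}\right.
\end{equation}
The strain measure has the form
\begin{equation}\label{law}
\mathcal S(\bG)=h(|\bG|^2-d)\,\bG^T\bG ,
\end{equation}
where $|\cdot|$ is the Frobenius norm and $h$ is defined on an interval $[0,b)$. Note that $|\bG|^2\ge d$ when $\det\bG=1$.

\paragraph{Shear flows}
Let $k\ge 1$ be an integer and $\eps=1/(\eta k^2)$. We use the rescaled variables $t'=t/\eps$ and $y=kx_2$, and we look for a solution of the form
\begin{equation}\label{ansatz}
\bu=\sqrt b\,\eta k\,V(t',y)\,\be_1,\qquad \bG=\Id+\sqrt b\,\gamma(s,t',y)\,\be_2\otimes\be_1 .
\end{equation}
Then $\det\bG=1$ and $|\bG|^2-d=b\gamma^2$, so maximal extension corresponds to $|\gamma|=1$. The convective terms vanish. The second component of the momentum equation is solved by $p=\tau_{22}$, and $\tau_{12}=\sqrt b\,\eta\,\Sigma$ with
\[
\Sigma=\int_0^\infty m(s)\,g(\gamma)\dd s,\qquad g(\gamma)=\eta^{-1}\gamma\,h(b\gamma^2).
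\]
Writing again $t$ for $t'$, System~\eqref{sys} reduces to
\begin{equation}\label{shear}
\partial_tV=\partial_y^2V+\eps\,\partial_y\Sigma,\qquad \partial_t\Gamma=\partial_yV,\qquad \Gamma|_{t=0}=0,
\end{equation}
on $\T$, together with
\begin{equation}\label{gamma}
\gamma(s,t,y)=
\begin{cases}
\Gamma(t,y)-\Gamma(t-s/\eps,y)&\text{if } s\le\eps t,\\
\Gamma(t,y)+\gamma_0(s-\eps t,y)&\text{if } s\ge\eps t .
\end{cases}
\end{equation}
The function $\gamma_0$ is the initial history.

\section{Mathematical framework and assumptions}\label{s:frame}

\subsection{Functional spaces}

By a \emph{strong solution} on $[0,T)$ we mean a solution of~\eqref{sys} such that, on every $[0,T']$ with $T'<T$, the fields $\bu$ and $\bG$ are Lipschitz in all their variables, $\det\bG=1$, and $\sup|\bG|^2<d+b$.

Such a solution is unique, by the argument of~\cite{C13}. Indeed $\mathcal S$ is Lipschitz on the range of two given solutions. Since $m$ decreases, their differences $\bw$ and $\bH$ satisfy $D'\le CD$ for
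\[
D=\|\bw\|_{L^2}^2+\int_0^\infty m(s)\|\bH\|_{L^2}^2\dd s .
\]

For functions of $y$ we write $\partial=\partial_y$, and $\|\cdot\|$ for the norm of $L^2(\T)$. We use the Gagliardo--Nirenberg inequality~\cite{Nirenberg}: if $F$ has zero mean and $1\le i\le j$, then
\begin{equation}\label{GN}
\|\partial^iF\|_{L^{2j/i}}\le C\|F\|_{L^\infty}^{1-i/j}\|\partial^jF\|^{i/j}.
\end{equation}
It implies Moser's estimate $\|\partial^j(H\circ F)\|\le C\|\partial^jF\|$ for $j\ge1$, when $F$ takes its values in a fixed compact interval on which $H$ is smooth. It also gives the following product rule.

\begin{lemma}\label{l:prod}
Let $N\ge2$, $L\ge1$ and $f\in H^N(\T)$ with $\|\partial f\|_{L^\infty}\le C_0L$. Set $X=L^{-N}\|\partial^Nf\|$. If $j_1,\dots,j_l\ge1$ have sum $j$, and $j-l\le N-1$, then
\[
\|\partial^{j_1}f\cdots\partial^{j_l}f\|\le C\,L^{j}X^{\frac{j-l}{N-1}},
\]
where $C$ depends only on $N$, $l$ and $C_0$.
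\end{lemma}
\proof
Let $\vartheta=(j-l)/(N-1)\le1$. We apply~\eqref{GN} to $F=\partial f$ for each factor and use H\"older's inequality. The product is bounded by $CL^{l-\vartheta}(L^NX)^\vartheta=CL^jX^\vartheta$.
\cqfd

\subsection{Assumptions}

\begin{enumerate}
\item[(H1)] The memory $m$ is positive, decreasing and of class $\mathcal C^1$ on $(0,\infty)$. It satisfies $\int_0^\infty m=1$, and $|m'|\le Cm$ on $[\frac12,\infty)$.
\item[(H2)] There are $b>0$, $\kappa>0$ and a positive function $a\in\mathcal C^\infty([0,b])$ such that
\[
h(J)=a(J)\,(b-J)^{-\kappa}\quad\text{and}\quad h'(J)\ge0\qquad\text{for } 0\le J<b .
\]
\end{enumerate}

\paragraph{Notes on the assumptions}
\begin{itemize}
\item[$\checkmark$] Assumption (H1) holds for finite sums of exponentials. It allows an integrable singularity at $s=0$, as in the Doi--Edwards kernel.
\item[$\checkmark$] The Gent law corresponds to $a=b$ and $\kappa=1$. One can also take $h=1$ on $[0,b-1]$, which is the Oldroyd-B law on this range when $m(s)=\mathrm e^{-s}$.
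\item[$\checkmark$] The law~\eqref{law} derives from the stored energy $W(\bG)=\frac12\int_0^{|\bG|^2-d}h$. Since $h$ is positive and nondecreasing, $W$ is convex (extend $h$ by a constant for $J<0$). It tends to infinity at maximal extension when $\kappa\ge1$.
\end{itemize}

We have $\eta g'=h+2b\gamma^2h'>0$. Hence (H2) gives, for $-\frac9{10}\le\gamma<1$ and $j\ge0$,
\begin{equation}\label{g}
|g^{(j)}(\gamma)|\le C_j(1-\gamma)^{-\kappa-j},\quad
g(\gamma)\ge c(1-\gamma)^{-\kappa}-C,\quad
g'(\gamma)\ge c(1-\gamma)^{-\kappa-1}.
\end{equation}

\section{Main result}\label{s:result}

\begin{theorem}\label{th}
Let $d\ge2$, $\eta>0$ and $r\in\mathbb N$, and assume (H1) and (H2). Let $\alpha$ be given by one of the two following cases:
\begin{enumerate}
\item[(a)] $\frac12<\kappa<\frac32$ and $\alpha=\kappa-\frac12$;
\item[(b)] $\kappa>0$ and $0<\alpha<\min(1,\kappa)$ are arbitrary.
\end{enumerate}
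For every large enough integer $k$, there exists a history $\bG_0\in\mathcal C^\infty([0,\infty)\times\T^d)$ with the following properties.

All the derivatives of $\bG_0$ are bounded, $\det\bG_0=1$ and $\sup|\bG_0|^2<d+b$. In case (a), $\bG_0=\Id$ outside the ages $\frac12\le s\le\frac32$.

The strong solution of~\eqref{sys} with this history and with the velocity
\[
\bu_0=\tfrac1{20}\sqrt b\,\eta k\,\sin(kx_2)\,\be_1
\]
exists on $[0,T)$, where $T=1/(\eta k^2)$, and is $\mathcal C^\infty$ in space. It satisfies
\[
\sup_{t<T}\|\bu(t)\|_{\mathcal C^r(\T^d)}<\infty,\qquad \lim_{t\to T}\|\btau(t)\|_{L^1(\T^d)}=\infty .
\]
More precisely, there are an integer $n$ and constants $c,C>0$ such that, for $|x_2|\le\pi/k$,
\begin{equation}\label{profile}
\frac{c}{(T-t+x_2^{2n})^{\alpha}}-C\le\tau_{12}\le|\btau|\le\frac{C}{(T-t+x_2^{2n})^{\alpha}} .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
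\item[]
\item[$\checkmark$] The Gent law falls under case (a), with $\alpha=\frac12$.
\item[$\checkmark$] The tensor $\bG_0$ is a true deformation history: it is produced by a smooth periodic shear flow at negative times. In case (a) this flow lasts one unit of time.
\item[$\checkmark$] Since $r$ is arbitrary, no continuation criterion can be based only on a bound for finitely many spatial derivatives of the velocity.
\item[$\checkmark$] The velocity vanishes on $x_2=0$ and $x_2=\pi$. The theorem therefore also holds in a channel with no-slip walls, and for $k>2$ the stress blows up in the interior.
\item[$\checkmark$] The history is tuned with $n$ parameters. We make no claim on the stability of the blow-up, nor on the case $\bG_0=\Id$.
\end{itemize}
\end{remark}

\paragraph{Sketch of the proof}
Two effects combine. First, strands of different ages do not reach maximal extension together. If the most stretched ones are at a distance $\rho$ from it, averaging over the ages reduces the stress from $\rho^{-\kappa}$ to $\rho^{-\alpha}$. Since $\alpha<1$, this is integrable in time.

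Second, the stress acts on the shear rate through $\partial_y^2$. If $\rho\approx1-t+y^{2n}$, the relevant length is $(1-t)^{1/2n}$. The last moments then change the shear rate by about $(1-t)^{1-\alpha-1/n}$, which is small for large $n$. So the stress cannot stop the motion.

The stress is not a perturbation at high frequencies, because the elastic modulus grows like $\rho^{-\alpha-1}$. We control these frequencies by an energy estimate which uses the sign of the modulus. The flatness of $\rho$ is unstable, and we preserve it by a topological argument.

\medskip
From now on $t\in[0,1)$ is the rescaled time, $\theta=1-t$, and $\eps\le1$. We set $\delta=(1-\alpha)/2$ and fix an integer $n$ so large that $\beta=1/(2n)$ satisfies
\begin{equation}\label{beta}
3\beta<\delta,\qquad r\beta\le\delta,\qquad \beta<\alpha .
\end{equation}
The remaining parameters are chosen in the order $\mu$, $N$, $\eps$. The constants $c$ and $C$ never depend on $\eps$, on $t$, or on the parameter $\lambda$ introduced below. We write $F\approx G$ when $cG\le F\le CG$.

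\section{Choice of the data and local solution}\label{s:data}

We take $\gamma_0(s,y)=\psi(s)P(y)$.

\paragraph{Dependence on the age}
Let $\nu=\kappa-\alpha>0$. We choose a smooth function $\psi:[0,\infty)\to[0,1]$ with bounded derivatives, which vanishes on $[0,\frac12]$ and satisfies
\begin{equation}\label{psi}
\int_{\{s\ge1/2,\ 1-\psi(s)\le z\}}m(s)\dd s\approx z^\nu\qquad\text{for } 0<z\le2 .
\end{equation}

In case (a) we have $\nu=\frac12$. We take $\psi$ supported in $(\frac12,\frac32)$, equal to $1$ only at $s=1$, with $\psi''(1)<0$.

In case (b), let $M(s)=\int_s^\infty m$, and let $\widetilde M$ be a mollification of $M$ at scale $1$. By (H1), $M(s+1)\approx M(s)$. Hence $\widetilde M\approx M$ and $|\widetilde M^{(j)}|\le C_j\widetilde M$ for $s\ge2$. We take $\psi=1-\widetilde M^{1/\nu}$ for $s\ge3$, and $\psi<1$ on $[0,3]$.

\medskip
Splitting the ages into dyadic ranges of $(1-\psi)/\rho$ and using $\kappa>\nu$, we deduce from~\eqref{psi} that
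\begin{equation}\label{average}
\int_{1/2}^\infty m(s)\,(\rho+1-\psi(s))^{-\kappa-j}\dd s\approx\rho^{-\alpha-j}\qquad\text{for } 0<\rho\le2,\ j=0,1,2 .
\end{equation}

\paragraph{Dependence on the position}
For $\eps=0$, the solution of~\eqref{shear} with our initial velocity is
\[
V^0=\tfrac1{20}\mathrm e^{-t}\sin y,\qquad \Gamma^0=\tfrac1{20}(1-\mathrm e^{-t})\cos y .
\]
We identify $\T$ with $[-\pi,\pi]$. We fix a smooth even function $\rho_*$ on $\T$, of mean value $1$, such that
\[
\rho_*=y^{2n}\ \text{ for }|y|\le\tfrac12,\qquad 0<\rho_*\le\tfrac53\ \text{ for }y\ne0,\qquad \rho_*\ge\tfrac12\ \text{ for }|y|\ge1 .
\]
We also fix smooth even functions $\varphi_0,\dots,\varphi_{n-1}$ of zero mean, with $\varphi_j=y^{2j}$ for $|y|\le\frac12$. For $\lambda\in[-\mu,\mu]^n$ we set
\[
P=1-\Gamma^0(1,\cdot)-\rho_*-\sum_{j=0}^{n-1}\lambda_j\varphi_j .
\]
This function has zero mean, so $\psi'(s)P(y)$ is the shear rate at time $-s$ of a periodic flow.

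The distance to maximal extension is measured by
\[
\rho=1-\Gamma-P=\bar\rho+\sum_j\lambda_j\varphi_j+\Gamma^0-\Gamma,
\qquad\text{where}\quad
\bar\rho=\rho_*+\tfrac1{20}(\mathrm e^{-t}-\mathrm e^{-1})\cos y .
\]
We follow its first Taylor coefficients
\[
Z_j(t)=\frac1{(2j)!}\,\partial^{2j}(\rho-\bar\rho)(t,0),\qquad 0\le j<n,
\]
which satisfy $Z_j(0)=\lambda_j$. Our aim is to keep the two conditions
\begin{gather}
|Z_j(t)|\le\mu\,\theta^{1-j/n}\qquad\text{for } 0\le j<n,\label{B1}\\
\|\Gamma-\Gamma^0\|_{\mathcal C^{2n}}+\|\partial V-\partial V^0\|_{L^\infty}\le\mu .\label{B2}
\end{gather}
Both hold at $t=0$.

\begin{lemma}\label{l:rho}
There exists $\mu\in(0,\frac1{40}]$ such that $P\ge-\frac34$, and such that~\eqref{B1}--\eqref{B2} imply, when $\Gamma$ is even,
\begin{equation}\label{rho}
|\Gamma|\le\tfrac3{40},\qquad|\partial_t\Gamma|\le1,\qquad \rho\approx\theta+y^{2n},\qquad |\partial\rho|\le C\theta^{-\beta}\rho .
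\end{equation}
\end{lemma}
\proof
We have $P\ge1-\frac1{20}-\frac53-C\mu$, which gives the first claim. The bounds on $\Gamma$ and on $\partial_t\Gamma=\partial V$ follow from~\eqref{B2}.

Let $w=\theta+y^{2n}$. Considering separately $|y|\le1$ and $|y|\ge1$, we see that $\bar\rho\approx w$ and $|\partial\bar\rho|\le Cw^{1-\beta}$.

For $|y|\le\frac12$, the even function $\rho-\bar\rho$ satisfies $|\partial^{2n}(\rho-\bar\rho)|\le\mu$. Taylor's formula and~\eqref{B1} give
\[
|\rho-\bar\rho|\le\mu\sum_{j=0}^{n}\theta^{1-j/n}y^{2j}\le C\mu w,\qquad |\partial(\rho-\bar\rho)|\le C\mu w^{1-\beta}.
\]
The same bounds hold for $|y|\ge\frac12$, where $w\ge 2^{-2n}$. We conclude by taking $\mu$ small and using $w\ge\theta$.
\cqfd

In particular $P=1-\rho(0,\cdot)\le1-c$, so that $\sup|\gamma_0|<1$.

\paragraph{Decomposition of the stress}
We extend $\Gamma$ by $0$ for negative times. By~\eqref{gamma}, $\Sigma=R+\Phi$ with
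\begin{align*}
R(t,y)&=\int_0^{\eps t+1/2}m(s)\,g\big(\Gamma(t,y)-\Gamma(t-s/\eps,y)\big)\dd s,\\
\Phi(t,y)&=\int_{1/2}^\infty m(s+\eps t)\,g\big(\Gamma(t,y)+\psi(s)P(y)\big)\dd s .
\end{align*}
We say that $\Gamma$ is \emph{admissible} if $\rho>0$ and $|\Gamma|<\frac1{10}$. In that case the argument of $g$ in $R$ lies in $[-\frac15,\frac15]$, and Moser's estimate gives
\begin{equation}\label{R}
|R|\le C,\qquad\|\partial^jR(t)\|\le C\sup_{\sigma\le t}\|\partial^j\Gamma(\sigma)\|\quad\text{for } j\ge1 .
\end{equation}
The argument of $g$ in $\Phi$ is larger than $-\frac9{10}$. Moreover $\rho\le2$, and
\begin{equation}\label{gap}
1-(\Gamma+\psi P)=\psi\rho+(1-\psi)(1-\Gamma)\approx\rho+1-\psi .
\end{equation}

\begin{lemma}\label{l:loc}
For each $\lambda$, problem~\eqref{shear}--\eqref{gamma} with $V|_{t=0}=V^0|_{t=0}$ has a unique maximal admissible solution. It is $\mathcal C^1$ in time with values in $\mathcal C^\infty(\T)$, and $\Gamma$ is even. It can be continued as long as $\rho$ and $\frac1{10}-|\Gamma|$ stay bounded away from zero. On compact time intervals it depends continuously on $\lambda$ in every $H^j(\T)$.
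\end{lemma}
\proof
Duhamel's formula reads
\begin{equation}\label{duhamel}
V(t)=V^0(t)+\eps\int_0^t\mathrm e^{(t-\sigma)\partial^2}\partial\Sigma(\sigma)\dd\sigma .
\end{equation}
Differentiating in $y$ and integrating in time, we get an equation with no loss of derivative:
\[
\Gamma(t)=\Gamma^0(t)+\eps\int_0^t\big(\mathrm e^{(t-\sigma)\partial^2}-\Id\big)\Sigma(\sigma)\dd\sigma .
\]
Suppose that $\rho$ and $\frac1{10}-|\Gamma|$ are bounded away from zero. By~\eqref{gap}, all the arguments of $g$ then lie in a compact subset of $(-1,1)$. So for $j\ge1$ the map $(\Gamma,\lambda)\mapsto\Sigma$ is locally Lipschitz from $\mathcal C([0,t];H^j)\times\R^n$ to $\mathcal C([0,t];H^j)$, and
\[
\|\Sigma(t)\|_{H^j}\le C\Big(1+\sup_{\sigma\le t}\|\Gamma(\sigma)\|_{H^j}\Big).
\]
Picard's theorem and Gronwall's lemma give existence, uniqueness, continuation and continuous dependence, on a time interval independent of $j$. Evenness follows from uniqueness, and $V$ is given by~\eqref{duhamel}.
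\cqfd

\section{Control of the derivatives of the stress}\label{s:stress}

In this section and the next one, we consider a solution satisfying~\eqref{B1}--\eqref{B2} on an interval $[0,t_1]$ with $t_1<1$. The constants do not depend on $t_1$.

We set $f=\log\rho$ and write $\Phi(t,y)=\Psi(t,y,f(t,y))$, where
\[
\Psi(t,y,f)=\int_{1/2}^\infty m(s+\eps t)\,g\big(1-\mathrm e^f-(1-\psi(s))P(y)\big)\dd s .
\]
The elastic modulus is
\[
K=-\frac{\partial_f\Psi}{\rho}=\int_{1/2}^\infty m(s+\eps t)\,g'(\Gamma+\psi P)\dd s .
\]

\begin{lemma}\label{l:K}
Along the solution, for all $i,j\ge0$, we have
\[
|\partial_y^i\partial_f^j\Psi|\le C_{ij}\,\rho^{-\alpha},\qquad \Phi\ge c\rho^{-\alpha}-C,\qquad K\approx\rho^{-\alpha-1}.
\]
Moreover $\partial_tK\le AK/\theta$, for a constant $A$ independent of $\eps$, $\lambda$ and $t_1$.
\end{lemma}
\proof
By (H1), $m(s+\eps t)\approx m(s)$ for $s\ge\frac12$. Each time a derivative in $f$ or in $y$ falls on $g$, it produces a factor bounded by $C(\rho+1-\psi)$. By~\eqref{g} and~\eqref{gap}, this compensates the additional singularity of $g$. The first three claims then follow from~\eqref{average}.

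Since $m'\le0$ and $g'>0$, we also have
\[
\partial_tK\le|\partial_t\Gamma|\int_{1/2}^\infty m(s+\eps t)\,|g''(\Gamma+\psi P)|\dd s\le C\rho^{-\alpha-2}.
\]
We conclude with $\rho\ge c\theta$.
\cqfd

We now fix an integer $N\ge2n+3$ so large that
\begin{equation}\label{N}
\Lambda:=2(N+1)\beta+2\alpha-2\ge A+4 .
\end{equation}
We set $X=\theta^{N\beta}\|\partial^Nf\|$. By~\eqref{rho}, Lemma~\ref{l:prod} applies to $f$ with $L=\theta^{-\beta}$.

\begin{lemma}\label{l:comm}
For $1\le j\le N$ we have
\begin{equation}\label{low}
\|\partial^j\rho\|\le C\theta^{-j\beta}(1+X),\qquad \|\partial^j\Phi\|\le C\theta^{-\alpha-j\beta}(1+X).
\end{equation}
Furthermore,
\begin{gather}
X\le C+C\theta^{N\beta}\|\rho^{-1}\partial^N\rho\|,\label{X}\\
\partial^{N+1}\Phi=-\partial\big(K\partial^N\rho\big)+\mathcal E,\qquad\text{with}\quad\|\mathcal E\|\le C\theta^{-\alpha-(N+1)\beta}(1+X).\label{top}
\end{gather}
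\end{lemma}
\proof
By the chain rule, $\partial^j\Phi$ is a sum of terms
\begin{equation}\label{terms}
(\partial_y^i\partial_f^l\Psi)\;\partial^{j_1}f\cdots\partial^{j_l}f,\qquad i+j_1+\dots+j_l=j .
\end{equation}
For $j\le N$, Lemmas~\ref{l:prod} and~\ref{l:K} apply to each of them. The same expansion holds for $\rho=\mathrm e^f$, and this gives~\eqref{low}.

Next, $\rho^{-1}\partial^N\rho=\partial^Nf+Q$, where $Q$ is a sum of products of at least two derivatives of $f$, of total order $N$. Lemma~\ref{l:prod} gives $\theta^{N\beta}\|Q\|\le C(1+X^{\frac{N-2}{N-1}})$. Young's inequality then yields~\eqref{X}.

Finally, $-K\partial^N\rho=\partial_f\Psi\,(\partial^Nf+Q)$. Thus $\partial^{N+1}\Phi$ and $-\partial(K\partial^N\rho)$ contain the same term $\partial_f\Psi\,\partial^{N+1}f$. All their other terms have the form~\eqref{terms} with $j=N+1$, and with $i\ge1$ or $l\ge2$. For these terms $j_1+\dots+j_l-l\le N-1$, so Lemma~\ref{l:prod} applies again.
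\cqfd

\begin{proposition}\label{p:stress}
If $\eps$ is small enough, then on $[0,t_1]$
\begin{equation}\label{stress}
\|\partial^j\Sigma\|_{L^\infty}\le C\eps^{-1/2}\,\theta^{-\alpha-(j+1)\beta}\qquad\text{for } 1\le j\le N-1 .
\end{equation}
\end{proposition}
\proof
We introduce the energy
\[
E=\|\partial^NV\|^2+\eps\int_\T K\,(\partial^N\rho)^2 .
\]
We apply $\partial^N$ to the first equation of~\eqref{shear} and multiply by $2\partial^NV$. Using~\eqref{top} and $\partial_t\rho=-\partial V$, we obtain
\begin{equation}\label{energy}
E'+2\|\partial^{N+1}V\|^2=\eps\int_\T\partial_tK\,(\partial^N\rho)^2+2\eps\int_\T\mathcal E\,\partial^NV-2\eps\int_\T\partial^NR\,\partial^{N+1}V .
\end{equation}
By Lemma~\ref{l:K}, the first term on the right is at most $AE/\theta$.

\medskip
For the second term, note that $\rho^{-2}\le CK\rho^{\alpha-1}\le CK\theta^{-2\delta}$. Hence~\eqref{X} gives
\begin{equation}\label{XE}
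X\le C+C\eps^{-1/2}\theta^{N\beta-\delta}\sqrt E .
\end{equation}
Since $\alpha+\delta=1-\delta$, we deduce from~\eqref{top} that
\[
2\eps\|\mathcal E\|\sqrt E\le C\sqrt\eps\,\theta^{-1+\delta-\beta}E+C\theta^{-\alpha-(N+1)\beta}\sqrt E\le\frac{2E}\theta+C\theta^{-\Lambda-1}.
\]
In the last step we used $\beta<\delta$, the smallness of $\eps$ and Young's inequality.

\medskip
For the third term, we use~\eqref{R}, the identity $\partial^N\Gamma=-\partial^N\rho-\partial^NP$ and the bound $K\ge c$. This term is at most
\[
2\|\partial^{N+1}V\|^2+\eps^2\|\partial^NR\|^2\le2\|\partial^{N+1}V\|^2+C+C\eps\sup_{\sigma\le t}E(\sigma).
\]
For $\eps$ small, \eqref{energy} therefore becomes
\[
E'\le\frac{A+2}\theta\,E+\sup_{\sigma\le t}E(\sigma)+C_1\theta^{-\Lambda-1}.
\]

\medskip
Let $Y=\theta^\Lambda E$, so that $Y(0)\le C$. Suppose that $Y$ reaches for the first time, at time $t$, a level larger than $Y(0)$ and $C_1$. Then $Y'(t)\ge0$ and $\theta^\Lambda\sup_{\sigma\le t}E(\sigma)\le Y(t)$. On the other hand,~\eqref{N} gives
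\[
\theta\,Y'(t)\le(A+3-\Lambda)Y(t)+C_1\le C_1-Y(t)<0 .
\]
This contradiction shows that $E\le C\theta^{-\Lambda}$.

\medskip
We have $N\beta-\delta-\Lambda/2=\delta-\beta>0$, so~\eqref{XE} yields $X\le C\eps^{-1/2}$. By~\eqref{low} and~\eqref{R},
\[
\|\partial^j\Sigma\|\le C\eps^{-1/2}\theta^{-\alpha-j\beta}\qquad\text{for } 1\le j\le N .
\]
The inequality $\|\partial^j\Sigma\|_{L^\infty}\le C\|\partial^{j+1}\Sigma\|$ now gives~\eqref{stress}.
\cqfd

\section{A priori estimates for the velocity}\label{s:vel}

We can now show that the stress hardly changes the low derivatives of the velocity. We write $x_+=\max(x,0)$.

\begin{proposition}\label{p:vel}
If $\eps$ is small enough, then on $[0,t_1]$
\begin{equation}\label{vel}
\|\partial^{j+1}(V-V^0)\|_{L^\infty}\le C\sqrt\eps\,\theta^{-(j\beta-\delta)_+}\qquad\text{for } 0\le j\le2n .
\end{equation}
Condition~\eqref{B2} holds with $\mu/2$ in place of $\mu$. Moreover, the functions $z_j=Z_j/(\mu\theta^{1-j/n})$ satisfy
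\begin{equation}\label{out}
|z_j(t)|=1\quad\Longrightarrow\quad z_j(t)\,z_j'(t)>0 .
\end{equation}
\end{proposition}
\proof
The heat semigroup is a contraction in $L^\infty$, and $2n+2\le N-1$. So~\eqref{duhamel} and~\eqref{stress} give
\[
\|\partial^{j+1}(V-V^0)(t)\|_{L^\infty}\le C\sqrt\eps\int_0^t(1-\sigma)^{-\alpha-(j+3)\beta}\dd\sigma .
\]
By~\eqref{beta}, $\alpha+(j+3)\beta<1+j\beta-\delta$. The integral is thus bounded if $j\beta\le\delta$, and it is at most $C\theta^{\delta-j\beta}$ otherwise. This proves~\eqref{vel}.

For $j\le2n$, the right-hand side of~\eqref{vel} is at most $C\sqrt\eps\,\theta^{\delta-1}$, which is integrable on $[0,1)$. Since $\partial_t(\Gamma-\Gamma^0)=\partial(V-V^0)$, the left-hand side of~\eqref{B2} is at most $C\sqrt\eps\le\mu/2$.

Finally, $(2j)!\,Z_j'=-\partial^{2j+1}(V-V^0)(t,0)$. By~\eqref{vel}, $|Z_j'|\le C\sqrt\eps\,\theta^{-j/n}$, that is
\[
\Big|\theta z_j'-\Big(1-\frac jn\Big)z_j\Big|\le\frac{C\sqrt\eps}{\mu}.
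\]
As $1-j/n\ge1/n$, this gives~\eqref{out} for $\eps$ small.
\cqfd

\section{Conclusion: proof of Theorem~\ref{th}}\label{s:end}

We fix $k$ so large that Propositions~\ref{p:stress} and~\ref{p:vel} apply with $\eps=1/(\eta k^2)$.

\begin{proposition}\label{p:shoot}
There exists $\lambda\in[-\mu,\mu]^n$ for which the solution exists and satisfies~\eqref{B1}--\eqref{B2} on $[0,1)$.
\end{proposition}
\proof
Let $t_\lambda$ be the supremum of the times $t_1<1$ such that the solution exists and satisfies~\eqref{B1}--\eqref{B2} on $[0,t_1]$. Assume that $t_\lambda<1$ for every $\lambda$. We write $z=(z_0,\dots,z_{n-1})$ and $|z|=\max_j|z_j|$.

By Lemmas~\ref{l:rho} and~\ref{l:loc}, the solution extends beyond $t_\lambda$. By Proposition~\ref{p:vel}, condition~\eqref{B2} is strict on $[0,t_\lambda]$. Therefore $|z(t_\lambda)|=1$. By~\eqref{out}, we have $|z|<1$ on $[0,t_\lambda)$ and $|z|>1$ just after $t_\lambda$.

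These strict inequalities, together with the continuous dependence in Lemma~\ref{l:loc}, show that $\lambda\mapsto t_\lambda$ is continuous. So $\lambda\mapsto\mu\,z(t_\lambda)$ maps the cube $[-\mu,\mu]^n$ continuously into its boundary. If $\lambda$ lies on the boundary, then $t_\lambda=0$ and $\mu\,z(0)=\lambda$. We have obtained a retraction of the cube onto its boundary, which contradicts Brouwer's theorem.
\cqfd

We take this value of $\lambda$ and return to the original variables through~\eqref{ansatz}. This gives a strong solution on $[0,T)$ with $T=\eps$, which is smooth in space. Its history
\[
\bG_0=\Id+\sqrt b\,\psi(s)P(kx_2)\,\be_2\otimes\be_1
\]
has the announced properties, by Section~\ref{s:data}.

Since $r\beta\le\delta$ and $V$ has zero mean, estimate~\eqref{vel} shows that $\bu$ is bounded in $\mathcal C^r$ on $[0,T)$.

The lower bound in~\eqref{profile} follows from~\eqref{R}, Lemma~\ref{l:K} and~\eqref{rho}. For the upper bound, we note that $|\mathcal S(\bG)|\le C(1-\gamma)^{-\kappa}$ for $\gamma\ge-\frac9{10}$, and we use~\eqref{gap} and~\eqref{average}.

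Finally, integrating~\eqref{profile} over $|x_2|\le(T-t)^\beta$ gives, for $t$ close to $T$,
\[
\|\btau(t)\|_{L^1(\T^d)}\ge c\,(T-t)^{\beta-\alpha}.
\]
This tends to infinity because $\beta<\alpha$. The proof of Theorem~\ref{th} is complete.
\cqfd

\end{document}
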